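\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\cqfd}{\quad$\diamondsuit$}
\newtheorem{Thm}{Theorem}
\newtheorem{Cor}{Corollary}
\numberwithin{equation}{section}

\title{\bf Why are swing options bang-bang?\\ A short proof by rounding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper we give a short and elementary proof of the theorem of Bardou, Bouthemy and Pag\`es on swing options with firm constraints, for an arbitrary integrable payoff process. Rounding the cumulative purchases writes any control as an average of $\{0,1\}$-valued controls. This yields at once the existence of an optimal control, the piecewise affine form of the premium and the bang-bang property for integral constraints.

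The exchange of a single purchase between two controls then provides a bang-bang optimal control for arbitrary constraints when the payoffs are nonnegative.
\end{abstract}

\section{Introduction}

Gas and electricity are often sold through swing contracts, which let the buyer choose the volume delivered at each date, within bounds on each delivery and on their total. Pricing such a contract is a stochastic control problem with a continuum of possible decisions at every date. Numerical methods, such as the trees of~\cite{JRT} or the quantization scheme of~\cite{BBP2}, become much lighter if only two decisions have to be compared.

Bardou, Bouthemy and Pag\`es~\cite[Theorem~2]{BBP} justified this reduction with no assumption on the dynamics of the payoffs. They showed that the premium is concave in the two global constraints and affine on each tile of an explicit triangulation. They also showed that a bang-bang optimal control exists if the constraints are integers or if the payoffs are nonnegative. Related results were obtained in Markov models in~\cite{BE} (with penalized constraints) and~\cite{RZ}, and in a binomial model in~\cite{KM}. For stochastic inventory models, integral optimal policies are derived from total unimodularity in~\cite{CDJ}.

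The aim of this paper is to prove the whole of that theorem in a simpler way. The only earlier proof of the full statement that we know is that of~\cite{BBP}. It builds regular versions of the value functions and establishes a dynamic programming principle for real-valued purchases. It then runs an induction on the maturity, in which each type of triangle is inspected separately, and further inductions produce the controls. None of these steps is needed here, nor is any compactness or measurable selection theorem. Our only induction compares two random variables at each date.

\paragraph{The rounding argument}
Pick $u$ uniformly in $[0,1)$ and replace each cumulative purchase $x$ by the integer part $\fl{x+u}$. The new control buys $0$ or $1$ at each date, uses no future information, and equals the old one on average. It satisfies the global constraints rounded with the same $u$. Hence a contract is worth at most the average of its rounded contracts, exercised with $\{0,1\}$-valued controls. This bound is attained by averaging the best such controls. The triangles appear simply because they record which of the two constraints is rounded up first as $u$ increases.

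The devices we use are classical. The rounding is Madow's systematic sampling~\cite{Mad}. Dependent rounding was used to prove the integrality of polyhedra in~\cite{BTV}, and on-line roundings which respect partial sums are studied in~\cite{NSW}. With a single exercise right, one recovers the fact that randomization does not improve optimal stopping (see {\em e.g.}~\cite{GS}). The interpolation~(\ref{formula}) below is the Lov\'asz extension~\cite{Lov} on each unit square, and property~{\bf P3} is an adapted form of the exchange argument for matroids and discrete concave functions (see~\cite{Mur}). Our contribution is to apply these ideas to adapted controls and to their constraints simultaneously. No result from these references is used in the proofs.

\medskip
The paper is organized as follows. Section~\ref{model} sets up the model. Section~\ref{basic} establishes three properties of the controls. In Section~\ref{affine} we state the theorem, examine a two period contract and give the proof.

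\bigskip
\noindent{\sc Notations.} $\bullet$ $\N=\{0,1,2,\ldots\}$, $x\vee y=\max(x,y)$, $x\wedge y=\min(x,y)$ and $x^+=x\vee 0$.

\noindent $\bullet$ For $Q=(Q_{\min},Q_{\max})$ and $u\in[0,1)$, we set $\fl{Q+u}:=(\fl{Q_{\min}+u},\fl{Q_{\max}+u})$.

\noindent $\bullet$ Relations between random variables are understood almost surely.

\section{The normalized swing option with firm constraints}\label{model}

We work in the setting of~\cite{BBP}. Let $n\ge 1$, let $(\F_k)_{0\le k\le n-1}$ be a filtration on a probability space $(\Omega,\mathcal{A},\P)$ and let $(V_k)_{0\le k\le n-1}$ be an adapted sequence of integrable payoffs. The $\sigma$-field $\F_0$ need not be trivial.

\smallskip
-- A {\em control} is an adapted sequence $q=(q_k)_{0\le k\le n-1}$ of $[0,1]$-valued random variables. Its cumulative purchases and its value are
\[
\bar q_0:=0,\qquad \bar q_k:=q_0+\cdots+q_{k-1}\quad(1\le k\le n),\qquad
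J(q):=\E\Big(\sum_{k=0}^{n-1}q_kV_k\,\Big|\,\F_0\Big).
\]
The functional $J$ is linear, and $J(q)=J(q')$ on any event of $\F_0$ on which $q=q'$.

\smallskip
-- The {\em global constraints} are a point $Q=(Q_{\min},Q_{\max})$ of the triangle
\[
T^+(n):=\{(x,y),\ 0\le x\le y\le n\}.
\]
A control $q$ is {\em $Q$-admissible} if $Q_{\min}\le\bar q_n\le Q_{\max}$. A convex combination of admissible controls is admissible for the same convex combination of their constraints.

\smallskip
-- The {\em premium} is
\[
P^n_0(Q):=\operatorname{esssup}\,\{J(q),\ q\ \mbox{$Q$-admissible}\},
\]
and a $Q$-admissible control which attains it is {\em optimal}. The premium at a later date $k$ is the same quantity for the shifted sequence $(V_\ell,\F_\ell)_{k\le\ell\le n-1}$, so it needs no separate treatment.

\smallskip
-- A $Q$-admissible control $q$ is {\em bang-bang} if almost every $\omega$ satisfies one of two conditions. Either every $q_k(\omega)$ belongs to $\{0,1\wedge Q_{\max}\}$, or at most one $q_k(\omega)$ belongs to $(0,1\wedge Q_{\max})$ and $\bar q_n(\omega)\in\{Q_{\min},Q_{\max}\}$.

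\section{Three elementary properties of the controls}\label{basic}

The first property is the usual backward induction with two decisions per date.

\medskip
\noindent{\bf P1 (Best $\{0,1\}$-valued control).} {\em Let $D$ be a nonempty subset of $\{0,1\}^n$. There is a $D$-valued control $b$ such that $J(q)\le J(b)$ for every $D$-valued control $q$.}

\medskip
\noindent{\bf Proof.} We use induction on $n$. For $x\in\{0,1\}$, let $D_x:=\{d\in D,\ d_0=x\}$. If $D_x$ is nonempty, there is a best $D_x$-valued control $c^x$. Indeed, $D_x$ is a singleton when $n=1$; when $n\ge 2$, apply the induction assumption to the dates $1,\ldots,n-1$ and condition on $\F_0$. This settles the case where $D_0$ or $D_1$ is empty.

Otherwise, set $b:=c^1$ on the event $\{J(c^1)>J(c^0)\}\in\F_0$ and $b:=c^0$ elsewhere, so that $J(b)=J(c^0)\vee J(c^1)$. On the event $\{q_0=x\}\in\F_0$, a $D$-valued control $q$ coincides with the $D_x$-valued control $q\ind_{\{q_0=x\}}+c^x\ind_{\{q_0\ne x\}}$. Hence $J(q)\le J(c^x)\le J(b)$ on this event, for $x=0$ and for $x=1$.\cqfd

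\medskip
For every $z=(i,j)\in T^+(n)\cap\N^2$, we apply {\bf P1} to $D=\{d\in\{0,1\}^n,\ i\le\sum_k d_k\le j\}$. We denote by $b^z$ the resulting control and we fix a finite, $\F_0$-measurable version of
\[
B(z):=J(b^z).
\]
Thus $b^z$ is the best of the $\{0,1\}$-valued $z$-admissible controls.

\medskip
\noindent{\bf P2 (Rounding).} {\em Let $q$ be a $Q$-admissible control. For $u\in[0,1)$, set
\[
q^u_k:=\fl{\bar q_{k+1}+u}-\fl{\bar q_k+u},\qquad k=0,\ldots,n-1.
\]
Then $\fl{Q+u}\in T^+(n)\cap\N^2$, $q^u$ is a $\{0,1\}$-valued $\fl{Q+u}$-admissible control, and $\int_0^1q^u_k\,du=q_k$.}

\medskip
\noindent{\bf Proof.} The variables $\bar q_k$ and $\bar q_{k+1}$ are $\F_k$-measurable and $0\le\bar q_{k+1}-\bar q_k\le 1$, so $q^u_k$ is $\F_k$-measurable and $\{0,1\}$-valued. The sum of the $q^u_k$ telescopes to $\fl{\bar q_n+u}$, and
\[
0\le\fl{Q_{\min}+u}\le\fl{\bar q_n+u}\le\fl{Q_{\max}+u}\le n .
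\]
The last claim follows from the identity, valid for every real $x$,
\begin{equation}\label{floor}
\int_0^1\fl{x+u}\,du=x ,
\end{equation}
which holds because the integrand is $\fl{x}+1$ on an interval of length $x-\fl{x}$ and $\fl{x}$ elsewhere.\cqfd

\medskip
The third property says that, when both constraints are raised by one unit, it is enough to add at most one purchase.

\medskip
\noindent{\bf P3 (Exchange).} {\em Let $z=(i,j)$ and $z'=(i+1,j+1)$ belong to $T^+(n)\cap\N^2$. There is a $\{0,1\}$-valued control $e$ with $\bar e_n\le 1$ such that $b^z+e$ is a $z'$-admissible control and $J(b^z+e)=B(z')$.}

\medskip
\noindent{\bf Proof.} Write $a=b^z$ and $b=b^{z'}$. Set $e_k:=1$ if $k$ is the first date at which $a_k<b_k$, and $e_k:=0$ otherwise. Then $e$, $a+e$ and $b-e$ are $\{0,1\}$-valued controls.

On $\{\bar e_n=1\}$, the totals of $a+e$ and $b-e$ are $\bar a_n+1\in[i+1,j+1]$ and $\bar b_n-1\in[i,j]$. On $\{\bar e_n=0\}$, one has $b_k\le a_k$ for every $k$, whence $i+1\le\bar b_n\le\bar a_n\le j$. In both cases $a+e$ satisfies the constraints $z'$ and $b-e$ satisfies the constraints $z$. Therefore
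\[
J(a+e)\le J(b)\qquad\mbox{and}\qquad J(b-e)\le J(a).
\]
By linearity, the second inequality is the reverse of the first one.\cqfd

\section{Piecewise affine premium and bang-bang controls}\label{affine}

\subsection{The main result}

The triangle $T^+(n)$ is tiled by the closed triangles
\begin{align*}
T^+_{ij}&:=\{(i+\alpha,j+\beta),\ 0\le\alpha\le\beta\le 1\},& 0\le i\le j\le n-1,\\
T^-_{ij}&:=\{(i+\alpha,j+\beta),\ 0\le\beta\le\alpha\le 1\},& 0\le i<j\le n-1,
\end{align*}
where $i$ and $j$ are integers. The following statement is Theorem~2 of~\cite{BBP}.

\begin{Thm}\label{main}
For every $Q=(Q_{\min},Q_{\max})\in T^+(n)$, an optimal control exists.

\medskip
\noindent $(a)$ The premium:

\smallskip
-- The process $(P^n_0(Q))_{Q\in T^+(n)}$ has a version whose paths are concave, continuous and affine on each tile $T^\pm_{ij}$. At the corners of $T^+(n)$,
\[
P^n_0(0,0)=0,\qquad P^n_0(0,n)=\E\Big(\sum_{k=0}^{n-1}V_k^+\,\Big|\,\F_0\Big),\qquad
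P^n_0(n,n)=\E\Big(\sum_{k=0}^{n-1}V_k\,\Big|\,\F_0\Big).
\]

-- If all the $V_k$ are nonnegative, then $P^n_0(Q)=P^n_0(0,Q_{\max})=P^n_0(Q_{\max},Q_{\max})$, and this quantity is a.s. a non-decreasing function of $Q_{\max}$.

\medskip
\noindent $(b)$ The optimal controls:

\smallskip
-- If $Q\in\N^2$, some optimal control is $\{0,1\}$-valued, hence bang-bang.

\smallskip
-- If all the $V_k$ are nonnegative, some optimal control $q^*$ is bang-bang with $\bar q^*_n=Q_{\max}$.

\smallskip
-- Outside these two cases there may be no bang-bang optimal control, even when $n=2$.
\end{Thm}

We begin with the last claim, which only requires an example.

\subsection{A two period example}

Let $n=2$ and $Q=(\frac13,\frac23)$. Let $\F_0$ be trivial, $V_0=\frac14$ and $\P(V_1=1)=\P(V_1=-1)=\frac12$. A $Q$-admissible control consists of a number $q_0=x\in[0,\frac23]$ and a random variable $q_1$ with values in $[(\frac13-x)^+,\frac23-x]$. For a given $x$, the unique best choice of $q_1$ is the right endpoint on $\{V_1=1\}$ and the left endpoint on $\{V_1=-1\}$. Its value is
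\[
\tfrac14\,x+\tfrac12\big(\tfrac23-x\big)-\tfrac12\big(\tfrac13-x\big)^+=\tfrac14-\tfrac14\big|x-\tfrac13\big| .
\]
So the only optimal control is $q_0=\frac13$, $q_1=\frac13\ind_{\{V_1=1\}}$. On $\{V_1=1\}$ both purchases lie in $(0,1\wedge Q_{\max})=(0,\frac23)$, so this control is not bang-bang.

\subsection{Proof of Theorem~\ref{main}}

{\em Step 1: An explicit optimal control.} For $Q\in T^+(n)$, set
\begin{equation}\label{formula}
q^{Q}:=\int_0^1 b^{\fl{Q+u}}\,du\qquad\mbox{and}\qquad \Pi(Q):=\int_0^1B(\fl{Q+u})\,du .
\end{equation}
These integrals are finite convex combinations with deterministic weights. Hence $q^Q$ is a control, it is $Q$-admissible by~(\ref{floor}), and $J(q^Q)=\Pi(Q)$.

Now let $q$ be any $Q$-admissible control and let $A\in\F_0$. By {\bf P2}, Fubini's theorem (note that $|q^u_kV_k|\le|V_k|$) and the definition of $B$,
\[
\E\big(\ind_AJ(q)\big)=\int_0^1\E\Big(\ind_A\sum_{k=0}^{n-1}q^u_kV_k\Big)du
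\le\int_0^1\E\big(\ind_AB(\fl{Q+u})\big)\,du=\E\big(\ind_A\Pi(Q)\big).
\]
As $A$ is arbitrary, $J(q)\le\Pi(Q)$. Thus $q^Q$ is optimal and $P^n_0(Q)=\Pi(Q)$.

If $Q\in\N^2$, then $\fl{Q+u}=Q$ for every $u\in[0,1)$, so $q^Q=b^Q$ is $\{0,1\}$-valued. This is the first claim of~$(b)$.

\medskip
\noindent{\em Step 2: Shape of the premium.} Let $Q=(i+\alpha,j+\beta)\in T^\pm_{ij}$. As $u$ runs over $[0,1)$, the first coordinate of $\fl{Q+u}$ passes from $i$ to $i+1$ at $u=1-\alpha$, and the second from $j$ to $j+1$ at $u=1-\beta$. Consequently
\begin{equation}\label{tiles}
\Pi(Q)=\begin{cases}
(1-\beta)B(i,j)+(\beta-\alpha)B(i,j+1)+\alpha B(i+1,j+1)&\mbox{on }T^+_{ij},\\[2pt]
(1-\alpha)B(i,j)+(\alpha-\beta)B(i+1,j)+\beta B(i+1,j+1)&\mbox{on }T^-_{ij}.
\end{cases}
\end{equation}
So every path of $\Pi$ is affine on each of the finitely many closed tiles, hence continuous on $T^+(n)$.

For $Q,Q'\in T^+(n)$ and $\lambda\in[0,1]$, the control $\lambda q^Q+(1-\lambda)q^{Q'}$ is admissible for $\lambda Q+(1-\lambda)Q'$, so
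\[
\Pi(\lambda Q+(1-\lambda)Q')\ge\lambda\Pi(Q)+(1-\lambda)\Pi(Q').
\]
Outside a single null set this holds for all rational $Q$, $Q'$, $\lambda$, and then for all $Q$, $Q'$, $\lambda$ by continuity. Setting $\Pi\equiv0$ on this null set gives the required version.

The only admissible controls for $(0,0)$ and $(n,n)$ are $q\equiv0$ and $q\equiv1$ respectively. For $(0,n)$ every control is admissible, and $q_k=\ind_{\{V_k>0\}}$ is optimal. This proves the first claim of~$(a)$.

\medskip
\noindent{\em Step 3: Constraints with an integral difference.} We claim that, if $Q_{\max}-Q_{\min}\in\N$, some optimal control takes a value outside $\{0,1\}$ at one date at most. By Step~1 we may assume that $Q=(i+\theta,j+\theta)$ with $i,j\in\N$ and $0<\theta<1$. Then $z=(i,j)$ and $z'=(i+1,j+1)$ belong to $T^+(n)$. With $e$ given by {\bf P3}, the control
\[
q^*:=b^z+\theta e=(1-\theta)\,b^z+\theta\,(b^z+e)
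\]
is $Q$-admissible, and $J(q^*)=(1-\theta)B(z)+\theta B(z')=\Pi(Q)$ by~(\ref{tiles}). So it is optimal. It differs from $b^z$ at one date at most, which proves the claim.

\medskip
\noindent{\em Step 4: Nonnegative payoffs.} Assume that all the $V_k$ are nonnegative and write $M=Q_{\max}$. Given a $(0,M)$-admissible control $q$, set
\[
s_k:=\bar q_k\vee(M-n+k)\quad(0\le k\le n),\qquad q'_k:=s_{k+1}-s_k\quad(0\le k\le n-1).
\]
From $k$ to $k+1$, both terms of the maximum increase by an amount in $[q_k,1]$, so $q_k\le q'_k\le1$. Moreover $q'$ is adapted, $s_0=0$ and $s_n=M$. Hence $q'$ is an $(M,M)$-admissible control and $J(q')\ge J(q)$. This gives the first inequality in
\[
P^n_0(0,M)\le P^n_0(M,M)\le P^n_0(Q)\le P^n_0(0,M),
\]
and the other two are inclusions between sets of admissible controls. By the same kind of inclusion, $\Pi(0,M)$ is a.s. non-decreasing along the rationals, hence on $[0,n]$ by continuity. This completes the proof of~$(a)$.

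Finally, let $q^*$ be the optimal control given by Step~3 for the constraints $(M,M)$. It is $Q$-admissible, and it is optimal for $Q$ since $P^n_0(M,M)=P^n_0(Q)$. It satisfies $\bar q^*_n=Q_{\max}$ and at most one of its purchases lies in $(0,1)$, so it is bang-bang. This completes the proof of~$(b)$.\cqfd

\bigskip
\noindent{\sc Application.} Formula~(\ref{formula}) interpolates the optimal control as well as the price. The holder of a contract with constraints $Q$ can split it into at most three contracts with integral constraints, located at the vertices of a tile containing $Q$ and weighted as in~(\ref{tiles}). Exercising each of them in its best bang-bang way is optimal.

\bigskip
\noindent{\sc An additional result.} Step~3 makes no assumption on the sign of the payoffs. It therefore also proves Corollary~1 of~\cite{BBP}, which is stated there without a detailed proof.

\begin{Cor}
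Let $Q\in T^+(n)$ with $Q_{\max}-Q_{\min}\in\N$. There is an optimal control $q^*$ such that, almost surely, $q^*_k\in\{0,1\}$ for all dates $k$ but at most one.
\end{Cor}

\end{document}
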